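\documentclass[12pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corol}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{defin}{Definition}[section]
\newtheorem{rem}{Remark}[section]
\begin{document}
\title{Generalized CRFK-structures and the Koszul formula}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
{\def\thefootnote{*}\footnotetext[1]%
{{\it 2020 Mathematics Subject Classification: 53C15, 53D18}.}}
\begin{center}\begin{minipage}{12cm}
A{\footnotesize BSTRACT. We give a short proof of Vaisman's
description of the generalized CRFK-structures by quadruples
$(\gamma,F_+,F_-,\psi)$ of classical tensor fields. On three
orthogonal sections, the Courant bracket is given by a cyclic sum.
In the case at hand, the $\psi$-terms of this sum form $d\psi$ and
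the $\gamma$-terms form the Koszul formula. It follows that the CRFK
condition means that $F_\pm$ are classical CRF-structures which are
parallel for the metric connections with torsion $\pm d\psi$, and
Vaisman's equations express this parallelism. We also deduce the
characterization by a pair of generalized CRF-structures and, for
$d\psi=0$, the characterization by two partially K\"ahler reductions
of $\gamma$.}
\end{minipage}\end{center}\vspace{5mm}

\section{Introduction}
The structures of this note live on the big tangent bundle
$T^{big}M=TM\oplus T^*M$ of a smooth manifold $M$. This bundle carries
the pairing metric and the Courant bracket \cite{C},
\begin{gather}
g((X,\alpha),(Y,\beta))=\tfrac12(\alpha(Y)+\beta(X)),\label{g}\\
[(X,\alpha),(Y,\beta)]=\bigl([X,Y],\,L_X\beta-L_Y\alpha
+\tfrac12d(\alpha(Y)-\beta(X))\bigr).\label{bracket}
\end{gather}
Tensors, brackets and connections are extended to complex arguments
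by complex linearity, and a real bundle and its complexification are
denoted by the same letter. An inclusion $[A,B]\subseteq C$ refers to
local sections. The exterior differential has no normalizing factor.
A formula with double signs stands for two formulas, one with all the
upper signs and one with all the lower signs.

Gualtieri \cite{G} described the generalized K\"ahler structures by
pairs of Hermitian structures. Vaisman \cite{V} replaced the complex
structures by Yano's F-structures and arrived at the generalized
CRFK-structures. His main result (\cite{V}, Propositions 4.2, 4.6 and
4.7) identifies these with the quadruples $(\gamma,F_+,F_-,\psi)$ in
which $(F_\pm,\gamma)$ are classical metric CRF-structures and the
$2$-form $\psi$ satisfies equations (\ref{main}) below. For a closed
$\psi$, the conditions amount to two partially K\"ahler reductions of
$\gamma$. The result was later applied to submanifolds \cite{V2,V3},
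and we know of no proof other than the original one.

That proof first writes the CRFK condition with Lie derivatives of
$\gamma$, then rewrites it with the torsion and difference tensors of
auxiliary connections adapted to $F_\pm$. Next, it inserts the
eigenprojectors, eliminates the difference tensors, and reduces the
resulting system to one equation for each sign. Our proof needs none
of these steps. It consists of one evaluation of the bracket
(Lemma \ref{Koszul}) and one algebraic observation
(Lemma \ref{parallel}), and it gives both implications at once.

The idea of using connections with skew torsion comes from the
generalized K\"ahler case, where they appear in \cite{G}. Hitchin
\cite{H1,H2} found that they are components of the Courant bracket,
and used this in \cite{H2} to prove Gualtieri's theorem. Formula
(\ref{key}) is a form of his result, which we derive without
coordinates. The cyclic formula (\ref{cyclic}) goes back, for
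isotropic subbundles, to Courant \cite{C}. The splitting used in
Proposition \ref{pair} is analogous to the one made by Cavalcanti
\cite{Ca} for generalized almost Hermitian structures. What we add is
that the kernel of $F_\pm$ needs no separate treatment. Together with
the $\sqrt{-1}$-eigenbundle $H_\pm$ it spans $H_\pm^\perp$, which is
exactly the bundle needed to test whether $H_\pm$ is parallel.
Moreover, Vaisman's equations are the equations of parallelism
multiplied by $F_\pm$, and this factor can be cancelled although it
need not be invertible.

The note is arranged as follows. Section 2 contains the definitions
and the linear algebra, and Section 3 the two lemmas. In Section 4 we
prove the theorem, including the case $d\psi=0$. There we also recover
Proposition 4.3 of \cite{V}, which serves as the definition of a
CRFK-structure in \cite{V2,V3}. No result of generalized geometry is
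assumed.

\section{Generalized metric F-structures}
A {\it classical metric F-structure} is a pair $(F,\gamma)$, where
$\gamma$ is a Riemannian metric and $F\in End(TM)$ is
$\gamma$-skew-symmetric with $F^3+F=0$. We write $H,\bar H,Q$ for the
eigenbundles of the eigenvalues $\sqrt{-1},-\sqrt{-1},0$. They are
subbundles, being images of projectors that are polynomials in $F$.
Two eigenvectors are orthogonal unless their eigenvalues add up to
zero, so
\begin{equation}\label{Hperp}
H^\perp=H\oplus Q.
\end{equation}
The structure is a {\it classical CRF-structure} if
\begin{equation}\label{CRF}
[H,H]\subseteq H,\qquad [H,Q]\subseteq H\oplus Q.
\end{equation}

A {\it generalized F-structure} is a $g$-skew-symmetric endomorphism
$\Phi$ of $T^{big}M$ with $\Phi^3+\Phi=0$. Its eigenbundles are
denoted by $E,\bar E,S$, and again $E^\perp=E\oplus S$. Giving $\Phi$
is the same as giving an isotropic complex subbundle $E$ with
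$E\cap\bar E^\perp=0$. Indeed, this condition says that $g$ pairs $E$
with $\bar E$ non-degenerately, and we recover $S$ as
$(E\oplus\bar E)^\perp$. If $[E,E]\subseteq E$, then $\Phi$ is a
{\it generalized CRF-structure}.

A {\it generalized Riemannian metric} is a positive definite metric
$G$ on $T^{big}M$ such that the endomorphism $\sharp_G$ defined by
$G=2g(\sharp_G\,\cdot\,,\cdot)$ is an involution. If $\Phi$ is also
$G$-skew-symmetric, $(\Phi,G)$ is a {\it generalized metric
F-structure}.

Given a symmetric $2$-tensor $\gamma$ and a $2$-form $\psi$, we lift a
tangent vector $X$ to $X^\pm=(X,i(X)(\psi\pm\gamma))$. By (\ref{g}),
\begin{equation}\label{lifts}
g(X^\pm,Y^\pm)=\pm\gamma(X,Y),\qquad g(X^+,Y^-)=0.
\end{equation}
The following correspondence is that of \cite{G,V}.

\begin{prop}\label{quadruple}
The formulas
\begin{equation}\label{dictionary}
\sharp_GX^\pm=\pm X^\pm,\qquad \Phi X^\pm=(F_\pm X)^\pm
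\end{equation}
define a bijection between the generalized metric F-structures
$(\Phi,G)$ and the quadruples $(\gamma,F_+,F_-,\psi)$ formed by two
classical metric F-structures $(F_\pm,\gamma)$ and a $2$-form $\psi$.
\end{prop}
\begin{proof}
The involution $\sharp_G$ is $g$-symmetric, so its
$(\pm1)$-eigenbundles $V_\pm$ are $g$-orthogonal complements. On
$V_\pm$ the metric $g=\pm G/2$ is definite, so $V_\pm\cap T^*M=0$.
Both bundles therefore project injectively to $TM$ and, since their
ranks add up to $2\dim M$, bijectively. Thus $V_+=\{X^+\}$ for a
unique pair $(\gamma,\psi)$. By (\ref{lifts}), $\gamma$ is positive
definite and $V_-=\{X^-\}$.

A $g$-skew-symmetric $\Phi$ is $G$-skew-symmetric iff it commutes with
$\sharp_G$, that is, iff it has the form (\ref{dictionary}). By
(\ref{lifts}), an endomorphism of this form is a generalized
F-structure iff $(F_\pm,\gamma)$ are classical metric F-structures.
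Conversely, (\ref{lifts}) shows that any quadruple defines a pair
$(\Phi,G)$ by (\ref{dictionary}).
\end{proof}

Let $H_\pm,\bar H_\pm,Q_\pm$ be the eigenbundles of $F_\pm$, and let
$E_\pm,\bar E_\pm,S_\pm$ be their lifts to $V_\pm$. Then
\[
V_\pm=E_\pm\oplus\bar E_\pm\oplus S_\pm,\qquad
E=E_+\oplus E_-,\qquad S=S_+\oplus S_-.
\]
The {\it complementary structure} $\Phi^c=\sharp_G\circ\Phi$ is
obtained by changing the sign of $F_-$, which interchanges $E_-$ and
$\bar E_-$.

\begin{defin}[\cite{V}]
A generalized metric F-structure is a {\it generalized
CRFK-structure} if
\begin{equation}\label{CRFK}
[E_\pm,E_\pm]\subseteq E_\pm,\qquad
[E_\pm,S_\pm]\subseteq E_\pm\oplus S_\pm.
\end{equation}
\end{defin}

\section{Courant brackets and metric connections}
Let $\nabla$ be the Levi-Civita connection of $\gamma$, and define
connections $\nabla^\pm$ by
\begin{equation}\label{conn}
\gamma(\nabla^\pm_ZX,Y)=\gamma(\nabla_ZX,Y)\pm\tfrac12d\psi(X,Y,Z).
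\end{equation}
They preserve $\gamma$ because the last term is skew-symmetric in
$X,Y$. For sections $\mathcal X=(X,\alpha)$, $\mathcal Y=(Y,\beta)$,
$\mathcal Z=(Z,\zeta)$ of $T^{big}M$, put
\[
\tau(\mathcal X,\mathcal Y,\mathcal Z)
=2g([\mathcal X,\mathcal Y],\mathcal Z).
\]

\begin{lemma}\label{Koszul}
On pairwise $g$-orthogonal sections, $\tau$ is totally skew-symmetric.
If $X,Y,Z$ are vector fields and $\gamma(X,Y)=0$, then
\begin{equation}\label{key}
\tau(X^\pm,Y^\pm,Z^\mp)=\pm2\gamma(\nabla^\pm_ZX,Y).
\end{equation}
\end{lemma}
\begin{proof}
By (\ref{bracket}),
\[
\tau(\mathcal X,\mathcal Y,\mathcal Z)=\zeta([X,Y])+(L_X\beta)(Z)
-(L_Y\alpha)(Z)+\tfrac12Z(\alpha(Y)-\beta(X)).
\]
For orthogonal sections, $\alpha(Z)=-\zeta(X)$ and
$\beta(X)=-\alpha(Y)$, so this reads
\begin{equation}\label{cyclic}
\begin{split}
\tau(\mathcal X,\mathcal Y,\mathcal Z)
={}&X\beta(Z)+Y\zeta(X)+Z\alpha(Y)\\
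&+\alpha([Y,Z])+\beta([Z,X])+\zeta([X,Y]).
\end{split}
\end{equation}
This expression is cyclic and the bracket is skew-symmetric, which
proves the first assertion.

If $\gamma(X,Y)=0$, the sections $X^\pm,Y^\pm,Z^\mp$ are pairwise
orthogonal by (\ref{lifts}), and we may insert them in (\ref{cyclic}).
The terms that contain $\psi$ are the usual formula for
$d\psi(X,Y,Z)$. The terms that contain $\gamma$ are $\pm1$ times
\begin{multline*}
X\gamma(Y,Z)-Y\gamma(Z,X)+Z\gamma(X,Y)\\
+\gamma(X,[Y,Z])+\gamma(Y,[Z,X])-\gamma(Z,[X,Y]),
\end{multline*}
which is the Koszul formula for $2\gamma(\nabla_ZX,Y)$.
\end{proof}

\begin{lemma}\label{parallel}
Let $(F,\gamma)$ be a classical metric F-structure and $D$ a
connection on $TM$ with $D\gamma=0$. The following are equivalent:
{\rm(i)} $D$ preserves $H$; {\rm(ii)} $DF=0$;
{\rm(iii)} $F\circ D_ZF=0$ for all $Z$.
\end{lemma}
\begin{proof}
If the real, metric connection $D$ preserves $H$, it also preserves
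$\bar H$ and $Q=(H\oplus\bar H)^\perp$, hence $F$. Clearly, (ii)
implies (i) and (iii). Finally, $A=D_ZF$ is skew-symmetric, so $FA=0$
gives $AF=0$ by transposition. Differentiating $F=-F^3$, we then get
$A=-AF^2-FAF-F^2A=0$.
\end{proof}

\section{Generalized CRFK-structures}
We can now prove Vaisman's theorem. The integrability of $\Phi$ is not
needed as a hypothesis.

\begin{theorem}\label{thm}
For a generalized metric F-structure $(\Phi,G)$ with the quadruple
$(\gamma,F_+,F_-,\psi)$, the following are equivalent:
\begin{itemize}
\item[\rm(a)] $(\Phi,G)$ is a generalized CRFK-structure;
\item[\rm(b)] $F_\pm$ are classical CRF-structures and
$\nabla^\pm F_\pm=0$;
\item[\rm(c)] $F_\pm$ are classical CRF-structures and, for all
$X,Y,Z$,
\end{itemize}
\begin{equation}\label{main}
\gamma(F_\pm X,(\nabla_ZF_\pm)Y)=\pm\tfrac12
\bigl[d\psi(F_\pm^2X,Y,Z)+d\psi(F_\pm X,F_\pm Y,Z)\bigr].
\end{equation}
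\end{theorem}
\begin{proof}
A section of $T^{big}M$ lies in the lift to $V_\pm$ of a distribution
iff its vector part lies in that distribution and the section is
orthogonal to $V_\mp$. The vector part of $[X^\pm,Y^\pm]$ is $[X,Y]$.
Hence (\ref{CRFK}) holds iff $F_\pm$ satisfy (\ref{CRF}) and
\[
\tau(X^\pm,Y^\pm,Z^\mp)=0
\]
for all $Z$ and all sections $X$ of $H_\pm$ and $Y$ of
$H_\pm\oplus Q_\pm=H_\pm^\perp$. By (\ref{key}), this last condition
says that $\nabla^\pm_ZX\in(H_\pm^\perp)^\perp=H_\pm$. By Lemma
\ref{parallel}, it is equivalent to $\nabla^\pm F_\pm=0$. Thus (a) and
(b) are equivalent.

By (\ref{conn}) and the skew-symmetry of $F_\pm$,
\begin{align*}
\gamma(X,(\nabla^\pm_ZF_\pm)Y)={}&\gamma(X,(\nabla_ZF_\pm)Y)\\
&\mp\tfrac12\bigl[d\psi(F_\pm X,Y,Z)+d\psi(X,F_\pm Y,Z)\bigr].
\end{align*}
Replacing $X$ by $F_\pm X$, we see that (\ref{main}) is the equation
$F_\pm\circ\nabla^\pm_ZF_\pm=0$. By Lemma \ref{parallel}, (b) and (c)
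are equivalent.
\end{proof}

We turn to the case $d\psi=0$. A {\it partially K\"ahler reduction} of
$\gamma$ is an atlas with complex coordinates $z^a$ and real
coordinates $y^u$, whose transition functions are locally of the form
$\tilde z(z),\tilde y(y)$ with $\tilde z$ holomorphic, and in which
\[
\gamma=\gamma_{a\bar b}(z)\,dz^ad\bar z^b+\gamma_{uv}(y)\,dy^udy^v,
\]
the first summand being K\"ahler. Such an atlas defines a metric
F-structure, with $H=span\{\partial/\partial z^a\}$ and
$Q=span\{\partial/\partial y^u\}$.

To produce these coordinates we use two textbook facts (\cite{KN},
Chapters IV and IX). First, if a distribution is Levi-Civita parallel,
the manifold is locally the Riemannian product of integral manifolds
of the distribution and of its orthogonal complement. Second, an
orthogonal almost complex structure that is Levi-Civita parallel is
integrable and K\"ahler.

\begin{corol}\label{closed}
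If $d\psi=0$, then $(\Phi,G)$ is a generalized CRFK-structure iff
$\nabla F_\pm=0$, and this holds iff $F_+$ and $F_-$ are defined by two
partially K\"ahler reductions of $\gamma$.
\end{corol}
\begin{proof}
Here $\nabla^\pm=\nabla$. Since $[X,Y]=\nabla_XY-\nabla_YX$, the
equation $\nabla F=0$ implies (\ref{CRF}). Thus condition (b) reduces
to $\nabla F_\pm=0$.

If $\nabla F=0$, then $im\,F$ and $ker\,F$ are parallel orthogonal
complements, so $M$ is locally a Riemannian product $N\times N'$ of
their integral manifolds. The Levi-Civita connection of a product is
the product connection. Hence $\nabla F=0$ says that $F=J\oplus0$,
where $J$ is independent of the point of $N'$ and is parallel on $N$.
Thus $(N,J)$ is K\"ahler. Take holomorphic coordinates $z^a$ on $N$
and any coordinates $y^u$ on $N'$. The transition functions preserve
$H,\bar H,Q$, so they have the required form. Conversely, the
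F-structure of a reduction is locally $J\oplus0$ on a Riemannian
product with a K\"ahler factor $(N,J)$, so it is parallel.
\end{proof}

The skew-symmetry of $\tau$ also gives the other definition of the
CRFK-structures.

\begin{prop}\label{pair}
A generalized metric F-structure $(\Phi,G)$ is CRFK iff $\Phi$ and
$\Phi^c$ are generalized CRF-structures and $[S_+,S_-]\subseteq S$.
\end{prop}
\begin{proof}
An inclusion $[A,B]\subseteq C$ means $\tau(A,B,C^\perp)=0$. In every
case below the three bundles are pairwise orthogonal, so we may permute
them. Since $E_\pm^\perp=E_\pm\oplus S_\pm\oplus V_\mp$ and
$(E_\pm\oplus S_\pm)^\perp=E_\pm\oplus V_\mp$, conditions (\ref{CRFK})
are equivalent to
\begin{align}
\tau(E_\pm,E_\pm,E_\pm\oplus S_\pm)&=0,\label{pure}\\
\tau(E_\pm,E_\pm\oplus S_\pm,V_\mp)&=0.\label{mixed}
\end{align}

The structure $\Phi$ is CRF iff $\tau(E,E,E\oplus S)=0$. Split each
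argument along $V_+\oplus V_-$. Three equal signs give (\ref{pure}).
Otherwise, place last the argument whose sign differs from the other
two. This gives
\[
\tau(E_\pm,E_\pm\oplus S_\pm,E_\mp)=0,\qquad
\tau(E_\pm,E_\pm,S_\mp)=0.
\]
For $\Phi^c$, replace $E_-$ by $\bar E_-$ and conjugate the equations
with the lower signs. We get (\ref{pure}) and
\[
\tau(E_\pm,E_\pm\oplus S_\pm,\bar E_\mp)=0,\qquad
\tau(E_\pm,E_\pm,S_\mp)=0.
\]
Finally, $S^\perp=E\oplus\bar E$ and $S_\pm$ are real, so
$[S_+,S_-]\subseteq S$ means
\[
\tau(E_\pm,S_\pm,S_\mp)=0.
\]
Since $V_\mp=E_\mp\oplus\bar E_\mp\oplus S_\mp$, the last three
displays together are exactly (\ref{mixed}).
\end{proof}

\begin{rem}
The intermediate criteria of \cite{V} (Propositions 4.4 and 4.5) are
other ways of writing the condition
$2\gamma(\nabla_ZX,Y)=\mp d\psi(X,Y,Z)$, for sections $X$ of $H_\pm$
and $Y$ of $H_\pm^\perp$, which we met in the proof of Theorem
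\ref{thm}. Indeed, for such $X,Y$ and any connection $\nabla+\Theta$
that preserves $\gamma$ and $F_\pm$,
\begin{gather*}
(L_Xi(Y)\gamma-i(X)L_Y\gamma)(Z)
=\gamma(\nabla_ZX,Y)-\gamma(X,\nabla_ZY)=2\gamma(\nabla_ZX,Y),\\
\gamma(\Theta(Z,Y),X)=-\gamma(\nabla_ZY,X)=\gamma(\nabla_ZX,Y).
\end{gather*}
\end{rem}

\begin{rem}
The CRF condition in (b) can be made algebraic. By (\ref{conn}),
\[
\gamma([X,Y],W)=\gamma(\nabla^\pm_XY-\nabla^\pm_YX,W)\mp d\psi(X,Y,W).
\]
Conditions (\ref{CRF}) ask the left hand side to vanish for
$X,Y\in H_\pm$, $W\in H_\pm\oplus Q_\pm$, and for $X,W\in H_\pm$,
$Y\in Q_\pm$. If $\nabla^\pm F_\pm=0$, the first term on the right
vanishes in both cases. Therefore $(\Phi,G)$ is CRFK iff
\[
\nabla^\pm F_\pm=0,\qquad d\psi(H_\pm,H_\pm,H_\pm\oplus Q_\pm)=0.
\]
For $Q_\pm=0$ this is Gualtieri's criterion \cite{G}, in which $d\psi$
is required to be of type $(2,1)+(1,2)$ for both structures.
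\end{rem}

\end{document}
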